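\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{{\bf Proof}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\su}{{\rm s}}
\newcommand{\bo}{{\rm b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}

\begin{document}
\begin{center}
{\Large\bf
Solitary waves of extreme form for the Isobe--Kakinuma model \\[0.5ex]
of high order and their convergence to the wave of greatest height}
\end{center}
\begin{center}
Claude\\
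Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study solitary waves of the Isobe--Kakinuma model in which the velocity potential is a polynomial of
degree $N$ in the vertical variable. For every sufficiently large $N$ we prove that the small amplitude waves
of Colin and Iguchi belong to a global branch with compact closure, and that this branch reaches a wave of
extreme form, at which the differential equation for the surface degenerates. As $N\to\infty$, the extreme
waves converge along subsequences to a solitary wave of greatest height of the full water wave problem,
with its corner of $120^\circ$.
\end{abstract}

\section{Introduction}
This paper is concerned with two-dimensional irrotational solitary waves over a flat bed.
We choose units in which the undisturbed depth and the gravitational constant equal $1$, and write the bed as
$z=0$ and the surface as $z=H=1+\eta$. The equations of motion derive from the Lagrangian density
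\[
\int_0^H\Bigl(\partial_t\Phi+\frac12|\nabla\Phi|^2+z-1\Bigr)\dd z
\]
of J. C. Luke \cite{Luke}. M. Isobe \cite{Isobe} and T. Kakinuma \cite{Kakinuma} obtained a hierarchy of
models by restricting the potential $\Phi$ to the span of $z^{p_0},\ldots,z^{p_N}$.
We take $p_i=i$, one of the two choices justified by T. Iguchi \cite{Iguchi} in the shallow water regime,
and assume $N\geq2$. In the frame of a wave of speed $c$ we put
\[
\Phi=cx+\sum_{i=0}^Nz^i\phi_i(x),\qquad (u,w)=\nabla\Phi,\qquad R=1+\frac{c^2}{2},
\]
and the subscripts s and b denote values at the surface and at the bed. The model then reads
\begin{equation}\label{IK}
\begin{cases}
\displaystyle\biggl(\int_0^Hz^iu\dd z\biggr)'=\int_0^H(z^i)_z\,w\dd z\qquad\mbox{for}\quad i=0,1,\ldots,N,\\[2ex]
\frac12(u_\su^2+w_\su^2)+H=R.
\end{cases}
\end{equation}
By a {\it solitary wave} we mean a solution with $c>1$ in which $H\not\equiv1$ is positive, continuous and even,
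the $\phi_i$ are odd and of class $C^1$, and $\eta,\phi_1,\ldots,\phi_N,\phi_0',\ldots,\phi_N'$ tend to $0$ at
infinity. For fixed $N$, convergence of waves means convergence of $c$ and uniform convergence of these functions.

When \eqref{IK} is written as a first order system, the coefficient of $H'$ is
\begin{equation}\label{defd}
d=\frac{(N+1)^2}{H}u_\su^2-1-(uu_z+ww_z)_\su;
\end{equation}
see \eqref{dH}. We call a solitary wave {\it regular} if $d>0$ everywhere, and {\it of extreme form} if $\min d=0$.
M. Colin and T. Iguchi \cite{CI} constructed regular waves for $c$ close to $1$, with
$\eta\simeq\ve\,{\rm sech}^2(\sqrt{3\ve}\,x/2)$, where
\[
\ve=c^2-1.
\]
For the model with $N=1$ and $p_1=2$ they found numerically that this family ends in a wave with a sharp crest,
and they located that wave by the vanishing of the corresponding coefficient $d$. Its angle is $152.6^\circ$,
while the highest water wave has $120^\circ$. This leaves two questions. Does the hierarchy really have
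waves of extreme form? If so, are they approximations of the highest water wave, or artifacts of the truncation?

Let $\sC_N$ be the connected component of the set of regular waves that contains the small waves of \cite{CI}.

\begin{theorem}\label{th1}
There exists $N_0$ such that for every $N\geq N_0$ the closure of $\sC_N$ is compact. It consists of $\sC_N$,
the uniform flow with $c=1$, and a nonempty set $\sE_N$ of solitary waves of extreme form.
\end{theorem}

By an {\it Euler wave} we mean a solution $(c,h,\psi)$ with $c>1$ of the full water wave problem
\[
\Delta\psi=0\ \mbox{ in }0<z<h(x),\qquad \psi=0\ \mbox{ on }z=0,\qquad
\psi=c,\quad\tfrac12|\nabla\psi|^2+h=R\ \mbox{ on }z=h(x),
\]
where $h$ is continuous and even, is smooth and decreases strictly to $1$ for $x>0$, and $\nabla\psi$ is
continuous up to the boundary. It is {\it of greatest height} if $h(0)=R$. The crest is then a stagnation
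point and a corner of $120^\circ$. Velocity fields will be extended by zero above the surface.

\begin{theorem}\label{th2}
{\rm (i)} Every sequence of waves $(c_N,H_N,\Phi_N)\in\sE_N$ with $N\to\infty$ has a subsequence that converges to
an Euler wave $(c,h,\psi)$ of greatest height, in the sense that
\[
c_N\to c,\qquad H_N(0)\to h(0)=1+\tfrac12c^2,\qquad H_N-h\to0\ \mbox{ in }L^p(\R)\quad(1\leq p<\infty),
\]
and the velocity fields converge in $L^2_{\rm loc}$.

{\rm (ii)} Let $0<\alpha<1$. For all large $N$ the branch $\sC_N$ contains a wave with $\eta(0)=\alpha c^2/2$.
Along a subsequence, the profiles of these waves converge uniformly to that of a smooth Euler wave with
$h(0)-1=\alpha c^2/2$.
\end{theorem}

\begin{remark}
The number $\alpha$ is the ratio of the crest elevation to the stagnation level. Thus the branches cover the
whole physical range $0<\alpha<1$, and for large $N$ they can degenerate only near $\alpha=1$.
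\end{remark}

\begin{remark}
For fixed $N$ we do not prove that the zero of $d$ lies at the crest, nor that the profile has a corner there.
The number $N_0$ is not explicit. The proof uses that $\partial_z$ preserves the space of trial functions,
so it does not cover the choice $p_i=2i$.
\end{remark}

We briefly recall earlier work. For the full problem, C. J. Amick and J. F. Toland \cite{AT} obtained
solitary waves of all amplitudes up to the greatest height. Stokes' conjecture on the crest angle was proved by
C. J. Amick, L. E. Fraenkel, and J. F. Toland \cite{AFT} and by P. I. Plotnikov \cite{Plotnikov}, and without
structural assumptions by E. Varvaruca and G. S. Weiss \cite{VW}. Among model equations, D. Lannes and
F. Marche \cite{LM} found peaked solitary waves of Green--Naghdi equations with vorticity, where the profile
solves a scalar differential equation. For the Isobe--Kakinuma model, large solitary waves were computed in
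\cite{YK,CI}, but the only existence theorem known to us is the local one of \cite{CI}.

System \eqref{IK} has $N$ degrees of freedom, and we know of no maximum principle for it. In particular, we
have no control of the monotonicity or the slope of $H$ along the branch. Our substitute is the
observation that a vertical dilation about an arbitrary curve preserves polynomials in $z$. When the curve is close to
the surface, the resulting identity of Pohozaev type is coercive uniformly in $N$, and it does not contain $H'$.

The paper is organized as follows. Section \ref{s:cl} collects the conservation laws, and Section \ref{s:dec}
derives from them decay estimates that are uniform in $N$ and $c$. In Section \ref{s:lim} we pass to the limit
$N\to\infty$, and in Section \ref{s:id} we show that the limit is an Euler wave. Theorem \ref{th1} is proved in
Section \ref{s:ex}. In Section \ref{s:conv} we show that $d$ cannot vanish near a smooth Euler wave, and deduce
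Theorem \ref{th2}.

\section{Conservation laws}\label{s:cl}
Unless limits are shown, integrals in $z$ are over $(0,H(x))$ and integrals in $x$ are over $\R$.
We write $\|\cdot\|$ for the norm of $L^2(0,H(x))$ at a fixed $x$, and $|\cdot|_p$ for that of $L^p(\R)$.
The positive constants $C$ and $\kappa$, and those implied by $\lesssim$, never depend on $N$.
Let $\sP_N$ be the space of polynomials in $z$ of degree at most $N$. The first line of \eqref{IK} says that
\begin{equation}\label{weak}
\biggl(\int\chi u\dd z\biggr)'=\int\nabla\chi\cdot\nabla\Phi\dd z\qquad\mbox{whenever}\quad\chi(x,\cdot)\in\sP_N.
\end{equation}
In particular $\int u\dd z=c$.

Put $m_i=\int z^iu\dd z$ and $\xi=(\phi_1,\ldots,\phi_N,m_1,\ldots,m_N)$, and let $\xi_0=\xi_0(c)$ be the
value of $\xi$ for the uniform flow. Given $c$, $\xi$ and $H>0$, the polynomial $w$ is determined by the $\phi_i$,
and $u\in\sP_N$ by its moments $c,m_1,\ldots,m_N$. Hence
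\[
\sH(c,\xi,H)=\frac12\int(u^2-w^2)\dd z+RH-\frac12H^2
\]
is an analytic function of its arguments. Let $K^\su,K^\bo\in\sP_N$ represent evaluation at $z=H$ and $z=0$ with
respect to the inner product of $L^2(0,H)$. Expansion in Legendre polynomials gives
$\|K^\su\|^2=\|K^\bo\|^2=K^\su(H)=(N+1)^2/H$. Since $\partial u/\partial H=-u_\su K^\su$, we find
\[
\sH_H=R-H-\tfrac12(u_\su^2+w_\su^2),\qquad \sH_{HH}=d,
\]
and \eqref{IK} is equivalent to
\begin{equation}\label{ham}
\phi_i'=\sH_{m_i},\qquad m_i'=-\sH_{\phi_i}\quad(1\leq i\leq N),\qquad \sH_H=0.
\end{equation}
Where $d>0$, the last equation locally determines $H$ as an analytic function of $(c,\xi)$, so regular waves are
smooth. For them \eqref{weak} gives
\begin{equation}\label{lap}
u_x+w_z=(w_\su-u_\su H')K^\su-w_\bo K^\bo,
\end{equation}
and differentiation of the last equation of \eqref{IK} gives
\begin{equation}\label{dH}
d\,H'=u_\su\bigl(w_\su K^\su(H)-w_\bo K^\bo(H)\bigr)+(wu_z-uw_z)_\su.
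\end{equation}

Linearize \eqref{IK} at the uniform flow, and use an orthonormal basis $f_0=1,f_1,\ldots,f_N$ of
$\sP_N\subset L^2(0,1)$ that diagonalizes the form $\int_0^1f_z^2\dd z$, with eigenvalues $\lambda_0=0$ and
$\lambda_j>0$ for $j\geq1$. The dispersion relation for solutions proportional to $\exp({\rm i}kx)$ is
\begin{equation}\label{disp}
c^2\biggl(1+\sum_{j=1}^N\frac{f_j(1)^2k^2}{k^2+\lambda_j}\biggr)=1.
\end{equation}
It has no real root for $c>1$. Thus $\xi_0$ is hyperbolic, and regular waves decay exponentially, locally
uniformly in the set of regular waves of order $N$.

\begin{proposition}\label{p:cl}
For a regular wave put
\[
P=\int uw\dd z,\qquad V=\int zuw\dd z,\qquad W=\int(\Phi-\Phi_\bo)u\dd z,
\]
and $F_0=c^2+\frac12-\frac12R^2$. Then
\begin{align}
\frac12\int(u^2-w^2)\dd z&=F_0+\frac12(R-H)^2,\label{ff}\\
P'&=R-H-\frac12(u_\bo^2+w_\bo^2),\label{P}\\
V'&=H(R-H)-\frac12\int(u^2-w^2)\dd z=\ve\eta-\frac32\eta^2,\label{V}\\
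W'&=\int(u^2+w^2)\dd z-cu_\bo.\label{W}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{ham}, $\sH$ is constant. Its value at infinity is $c^2+\frac12$, which gives \eqref{ff}.
For the other identities take $\chi=w$, $zw$, and $\Phi-\Phi_\bo$ in \eqref{weak}, and use $w_x=u_z$ and the last
equation of \eqref{IK}.
\end{proof}

For the full problem, \eqref{V} goes back to V. P. Starr \cite{Starr}, and the bound \eqref{crest} below to
G. Keady and W. G. Pritchard \cite{KP}. We put
\[
v=u-c,\qquad e=\|v\|^2+\|w\|^2,\qquad L_0=W-P+V.
\]

\begin{proposition}\label{p:cl2}
Every regular wave satisfies
\begin{gather}
\|v\|^2=\|w\|^2+\eta^2,\qquad \|u-c/H\|^2=\|w\|^2+\eta^2(\eta-\ve)/H,\label{ff2}\\
\eta(0)\geq\ve,\qquad \ve\leq1,\qquad H\leq R\leq2,\label{crest}\\
L_0'=e-\tfrac32\eta^2+\tfrac12(v_\bo^2+w_\bo^2),\qquad |L_0|\leq C\|v\|\|w\|.\label{L0}
\end{gather}
In particular $\int e\dd x\leq\frac32|\eta|_2^2$.
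\end{proposition}

\begin{proof}
Since $\int v\dd z=-c\eta$, \eqref{ff2} is a restatement of \eqref{ff}. At $x=0$ we have $w=0$. If
$\eta(0)=0$, then $\xi(0)=\xi_0$ and the flow is uniform. Hence $\eta(0)\geq\ve$ by \eqref{ff2}, and
$\eta\leq c^2/2$ yields the rest of \eqref{crest}. The formula for $L_0'$ follows from \eqref{P}--\eqref{W}.
Integration by parts gives
\begin{equation}\label{W2}
W=\int\Bigl(c(1-z)-\int_0^zv\Bigr)w\dd z,
\end{equation}
so that $L_0=\int\bigl((z-1)v-\int_0^zv\bigr)w\dd z$.
\end{proof}

We shall use the classical inequalities $\sup|f|\leq CN\|f\|_{L^2}$ and $\|f_z\|_{L^2}\leq CN^2\|f\|_{L^2}$ for
$f\in\sP_N$, valid on intervals of length bounded below. We also use the orthogonal projection $\Pi_N$ of $L^2(0,3)$ onto
$\sP_N$, which satisfies
\begin{equation}\label{proj}
\|f-\Pi_Nf\|_{C^1[0,3]}\leq C_kN^{3-k}\|f\|_{C^k[0,3]}\qquad(k\geq4).
\end{equation}

\begin{lemma}\label{l:trace}
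Let $\Psi$ be of class $C^2$ with $\Psi(x,\cdot)\in\sP_N$, and let $\kappa\leq g\leq H$ and $|g'|\leq C$ on an
interval $I$. Then
\[
\sup_{x\in I}\int_0^{g(x)}\Psi_z^2\dd z\lesssim(|I|^{-1}+N^2)\int_I\|\nabla\Psi\|^2\dd x.
\]
\end{lemma}

\begin{proof}
The derivative of the integral on the left is $2\int_0^g\Psi_z(\Psi_x)_z\dd z+g'\Psi_z(x,g)^2$, which is
$O(N^2\|\nabla\Psi\|^2)$.
\end{proof}

\section{Uniform decay estimates}\label{s:dec}
We measure the size of a wave by
\[
J=\ve^{-3/2}\int(1+\sqrt\ve\,|x|)\eta^2\dd x+\frac{1}{\inf H},
\]
which is continuous on $\sC_N$. Put $\mu_j=m_j-c/(j+1)$, so that $|\mu_j|\leq C_j\sqrt e$ and
$|\mu_j'|\leq C_j\|w\|$ for $j\leq N$. As substitutes for $\eta$ with controlled derivatives we use
$b=2\mu_1/c$ and its average $a$, the bounded solution of $a'=20(b-a)$. Define
\[
L=L_0-aW-\tfrac52c^2(b-a)^2,\qquad \sD=\|w\|^2+\ve\eta^2+(\eta-b)^2+(a')^2.
\]

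\begin{lemma}\label{l:lyap}
There are absolute constants $k,\tau,\kappa,C$ with the following property. For a regular wave with $N\geq k$,
at every point where $|a|,|\mu_1|,\ldots,|\mu_k|\leq\tau$ we have
\[
L'\geq\kappa\sD-C(|a|+|b|)b^2,\qquad |L|\leq C\ve^{-1/2}\sD.
\]
\end{lemma}

\begin{proof}
The bound for $|L|$ follows from \eqref{ff2}, \eqref{L0}, and \eqref{W2}. We have
$W'=e-c^2\eta-cv_\bo$, $b'=\frac2c\int w\dd z$, and $\frac12v_\bo^2+cav_\bo\geq-\frac12c^2a^2$. Therefore
\[
L'\geq2\|w\|^2+\frac\ve2\eta^2-\frac{c^2}2(a-\eta)^2-ae-a'\Bigl(W+\frac c2\int w\dd z\Bigr)+\frac{c^2}4(a')^2.
\]
By \eqref{W2}, the expression in large parentheses is $c\int gw\dd z+O(\|w\|\|v\|)$ with
$g=(1-z)_++\frac12$. Since $\int_0^2g^2\dd z=\frac43$, we have
$c|a'\int gw\dd z|\leq\frac75\|w\|^2+\frac5{21}c^2(a')^2$.
The terms $|a|e$ and $|a'|\|w\|\|v\|$ are at most $C\tau\sD+2|a|b^2$. Thus
\begin{equation}\label{L1}
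L'\geq\frac35\|w\|^2+\frac\ve2\eta^2-\frac{c^2}2(a-\eta)^2+\frac{c^2}{84}(a')^2-C\tau\sD-C|a|b^2.
\end{equation}

Suppose first that $\eta\leq\frac1{20}$. From $b-\eta=\frac2c\int(z-\frac H2)(u-\frac cH)\dd z$ and \eqref{ff2} we get
\[
c^2(b-\eta)^2\leq\tfrac13H^3(\|w\|^2+\eta_+^3),\qquad\mbox{while}\qquad \eta_+^3\leq8|b|^3+\tfrac15(b-\eta)^2.
\]
Hence $c^2(b-\eta)^2\leq\frac12\|w\|^2+C|b|^3$. As $\frac12(a-\eta)^2\leq(b-\eta)^2+(a')^2/400$, the claim follows
from \eqref{L1} for small $\tau$.

Suppose next that $\eta>\frac1{20}$. For a fixed polynomial $\chi$ of degree $k$,
\[
\|u\|^2\geq2c\int\chi u\dd z-c^2\int_0^2\chi^2\dd z=c^2-c^2\|\chi-1_{(0,1)}\|_{L^2(0,2)}^2+O(\tau).
\]
By \eqref{ff}, $\|w\|^2=\|u\|^2-c^2+\eta(c^2-\eta)\geq\|u\|^2-c^2+\eta^2$. Choosing first $\chi$ and then $\tau$, we obtain
$\|w\|^2\geq\frac{11}{12}\eta^2$. Then $\sD\lesssim\|w\|^2$, and \eqref{L1} gives
$L'\geq\frac35\|w\|^2-\frac12\eta^2-C\tau\|w\|^2\geq\kappa\sD$.
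\end{proof}

\begin{proposition}\label{p:dec}
A regular wave with $N\geq k$ and $J\leq M$ satisfies
\[
\int\sD\dd x\leq C\ve^{5/2},\qquad \int_{|x|>X}e\dd x\leq C\ve^{3/2}\exp(-\kappa\sqrt\ve\,X),\qquad
\int e\dd x\geq\kappa\ve^2
\]
for all $X\geq0$, where $C$ and $\kappa$ depend only on $M$.
\end{proposition}

\begin{proof}
Integrating \eqref{L0} with the weights $1$ and $1+\sqrt\ve|x|$, we get
$\int(1+\sqrt\ve|x|)e\dd x\lesssim\ve^{3/2}$. Since $|a'|_2\leq|b'|_2$, this proves the first estimate when $\ve$ is bounded below.
It also gives $|\mu_j|_\infty\lesssim\ve^{3/4}$ for $j\leq k$. So for small $\ve$ Lemma \ref{l:lyap} applies everywhere, and
\[
\int\sD\dd x\lesssim|b|_\infty|b|_2^2\lesssim|b|_2^{5/2}|b'|_2^{1/2}\lesssim\ve^{15/8}\Bigl(\int\sD\dd x\Bigr)^{1/4}.
\]
This proves the first estimate in general.

Now $\mu_j(x)^2\leq2\|\mu_j\|_{L^2(|x|,\infty)}|\mu_j'|_2$ shows that $|\mu_j|$, and hence $|a|$, is at most
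$C\ve(1+\sqrt\ve|x|)^{-1/4}$. As $\ve b^2\lesssim\sD$, Lemma \ref{l:lyap} gives $L'\geq\kappa\sD$ for
$x\geq C\ve^{-1/2}$. There $\int_x^\infty\sD\lesssim|L(x)|\lesssim\ve^{-1/2}\sD(x)$. The second estimate follows,
because $e$ is even and $\ve e\lesssim\sD$. Finally, if $\ve^{-2}\int e\dd x$ were small, then so would be
$|\mu_j|_\infty/\ve$. We would have $L'\geq\kappa\sD$ on $\R$, and so $\sD\equiv0$.
\end{proof}

\section{The limit of infinite order}\label{s:lim}
Let $U_N=\nabla\Phi_N1_{\{z<H_N\}}$ on the strip $\R\times(0,3)$, and write $\nabla^\perp=(\partial_z,-\partial_x)$.
This section and the next prove the following proposition.

\begin{proposition}\label{p:lim}
Consider regular waves with $N\to\infty$ and $J$ bounded. Along a subsequence, $c_N\to c$ and
\begin{equation}\label{conv}
|H_N-h|_1\to0,\qquad\sup_x(h-H_N)\to0,\qquad\sup_y\int_y^{y+1}\!\!\int_0^3|U_N-U|^2\dd z\dd x\to0.
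\end{equation}
Here $h$ and $U$ are the profile and the velocity of the uniform flow if $c=1$, and of an Euler wave if $c>1$.
In the second case the value of $J$ at $(c,h)$ is bounded by an absolute constant. If $h(0)<R$, then
$h-1\in W^{j,2}(\R)$ for every $j$, and the horizontal velocity has a positive lower bound in the fluid.
\end{proposition}

At this stage the profiles could develop thin vertical slits. The main point of the next lemma is that the limit flow
cannot cross a slit, however thin it is.

\begin{lemma}\label{l:dir}
Let the waves of Proposition \ref{p:lim} be translated arbitrarily in $x$. Along a subsequence, $c_N\to c$,
$H_N$ has a $\Gamma$-limit $h$, and $U_N\to U=\nabla^\perp\psi$ in $L^2_{\rm loc}(\R\times[0,3])$.
The function $\psi$ is continuous, vanishes on $z=0$, and equals $c$ for $z\geq h(x)$.
In $\Omega=\{0<z<h(x)\}$ it is harmonic, and $\psi_z>0$.
\end{lemma}

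\begin{proof}
A $\Gamma$-convergent subsequence always exists. This means that $h$ is lower semicontinuous, that
$\liminf H_N(x_N)\geq h(x)$ whenever $x_N\to x$, and that $H_N(x_N)\to h(x)$ for some such sequence.
We may assume that $U_N\rightharpoonup U$ weakly. The functions $\psi_N=\int_0^zU_{N,1}$ are bounded in
$L^2_{\rm loc}(\R;W^{1,2}(0,3))$, and by \eqref{weak} each of their polynomial moments is bounded in
$W^{1,2}_{\rm loc}(\R)$. Hence $\psi_N\to\psi$ strongly in $L^2_{\rm loc}$, and \eqref{weak} gives $U=\nabla^\perp\psi$.
Compact subsets of $\{0\leq z<h\}$ eventually lie below the graph of $H_N$, so $\psi$ is harmonic in $\Omega$.

Fix $x_0$, and let $\chi\in C^\infty[0,3]$ vanish near $[0,h(x_0)]$. The functions $\int(\Pi_N\chi)u_N\dd z$ are bounded
in $W^{1,2}_{\rm loc}$ and converge locally uniformly to $\mu(x)=\int_0^3\chi_z(c-\psi)\dd z$.
Let $x_N$ minimize $H_N$ on $[x_0-r,x_0+r]$. For large $N$, $\chi$ vanishes on $[0,H_N(x_N)]$. By Lemma \ref{l:trace} and
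\eqref{ff2}, $\|u_N(x_N)\|\leq C_rN$. So by \eqref{proj} the above functions tend to $0$ at $x_N$, and $\mu$ has a
zero in $[x_0-r,x_0+r]$. Letting $r\to0$ we get $\mu(x_0)=0$. Thus the trace of $\psi$ on {\it every} vertical line
equals $c$ above $h$.

Let $A\in\Omega$ be at a small distance $r$ from the closed set $\{z\geq h\}$, and let $A_0$ be a nearest point of that set. The disc
$B(A_0,2r)$ contains a vertical radius on which $\psi=c$. The mean value property and Poincar\'e's inequality give
$|\psi(A)-c|^2\lesssim\iint_{B(A_0,2r)}|\nabla\psi|^2$. Hence $\psi$ is continuous and bounded.
(This two-dimensional mechanism is that of \v Sver\'ak's theorem \cite{Sverak}.)
The maximum principle, applied to $\psi$ and to $\psi(x,z+t)-\psi(x,z)$, gives $0<\psi<c$ and $\psi_z>0$ in $\Omega$.

To prove strong convergence, take $\theta\in C_c^\infty(\R)$ and $\tilde\psi=\min(c,(1+t)\psi)$ with $t>0$. For large $N$,
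$\iint U_N\cdot\nabla^\perp(\theta(\tilde\psi-c))=c\int\theta u_{N\bo}\dd x$. Combining this with \eqref{W} and
$W=\int(c-\psi_N)w_N\dd z$, we obtain
\[
\iint\theta|U_N|^2=\iint\theta\,U_N\cdot\nabla^\perp\tilde\psi+\iint\theta'(\psi_N-\tilde\psi)U_{N,2}.
\]
Letting $N\to\infty$ and then $t\to0$ gives $\iint\theta|U_N|^2\to\iint\theta|U|^2$.
\end{proof}

If $\int_Ie\dd x\to0$ for every bounded interval $I$, then in Lemma \ref{l:dir} we have $\psi=c\min(z,1)$ and $h\equiv1$.
By Proposition \ref{p:dec}, this applies to all translates if $c=1$, and to translates going to infinity if $c>1$.
Together with the tail estimate, this proves Proposition \ref{p:lim} for $c=1$. For $c>1$ it reduces \eqref{conv} to
showing that, without translation, $h$ is continuous and tends to $1$, and that $H_N\to h$ in $L^1_{\rm loc}$.

Let $c>1$, and now write $U=(u,w)$ and $q=|U|$. Let $P$ and $V$ be the corresponding integrals over $(0,h)$.
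By \eqref{ff} and the strong convergence, $(R-H_N)^2$ converges in $L^1_{\rm loc}$. So $H_N$ converges in
$L^1_{\rm loc}$ to a function $H$ with $h\leq H\leq R$. Passing to the limit in \eqref{ff}--\eqref{V} we get, in the sense
of distributions,
\begin{equation}\label{limid}
\begin{gathered}
\frac12\int_0^h(u^2-w^2)\dd z=F_0+\frac12(R-H)^2,\\
P'+\frac12u_\bo^2\leq R-H,\qquad V'+\frac12\int_0^h(u^2-w^2)\dd z=H(R-H).
\end{gathered}
\end{equation}
For the inequality we used $u_{N\bo}^2\geq2u_{N\bo}u_\bo-u_\bo^2$, where $u_\bo$ is smooth and $u_{N\bo}\to u_\bo$ in distributions.

By Proposition \ref{p:dec}, translates of $\psi$ going to infinity tend to $c\min(z,1)$ in $W^{1,2}_{\rm loc}$.
Hence $\liminf_{|x|\to\infty}h\geq1$, and $U\to(c,0)$ as $|x|\to\infty$, uniformly for $z\leq z_0<1$.

\section{Identification of the limit}\label{s:id}
We keep the notation just introduced. For $0<t<c$ the streamline $\psi=t$ is a smooth graph $z=h_t(x)$ along
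which the potential $\Phi$ increases from $-\infty$ to $\infty$, and $h_t\uparrow h$ as $t\uparrow c$. So
$s+{\rm i}t=\Phi+{\rm i}\psi$ maps $\Omega$ conformally onto the strip $0<t<c$. We take $\Phi$ odd, and denote the
inverse map by $Z=X+{\rm i}Y$. With $f=u-{\rm i}w$ we have $Z'=1/f$ and $X_s=Y_t=u/q^2>0$.
Let $G+{\rm i}F$ be a primitive of $f^2/2$ in $\Omega$, real on the bed. Then
\[
F=\frac12\int_0^z(u^2-w^2),\qquad\mbox{and in the strip}\qquad G_s=F_t=\frac u2,\quad F_s=-\frac w2.
\]

\begin{lemma}\label{l:bdd}
The function $f$ is bounded, and $(H-h)(R-H)=0$ almost everywhere. On $t=c$, $X$ is a continuous
nondecreasing map of $\R$ onto $\R$. If $q_0(s)\geq0$ is defined by $q_0^4=8(F(s,c)-F_0)_+$, then
\begin{equation}\label{meas}
q_0^2=2(R-H(X))\quad{\rm d}X\mbox{-a.e.},\qquad u\dd s=q_0^2\dd X\quad\mbox{on }t=c.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\lambda_t(x)=G(x,h_t(x))$ satisfy $\lambda_t'=\frac12q(x,h_t)^2\geq0$, and converge in $L^1_{\rm loc}$ to
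$\lambda=G(\cdot,0)+P$. By \eqref{limid}, $0\leq\lambda'\leq R-H$. By monotonicity the convergence is locally uniform.

The functions $u$ and $X_s$ extend evenly to positive harmonic functions in $|t|<c$, bounded on $t=0$. So they are the
Poisson integrals of their boundary measures. The measure ${\rm d}X$ has no atom, since $Y_t=X_s$ and $Y$ is
bounded. From $G=\lambda_t(X)$ we see that the boundary measure of $u$ is $2\lambda'(X)\dd X\leq2R\dd X$.
Hence $u\leq2RX_s$ in the strip, that is, $q^2\leq2R$. In particular $F$ is Lipschitz, and $|s|\lesssim1+|X|$, so $X$ is onto.

Harmonicity gives $(\int_0^{h_t}zuw\dd z)'+\frac12\int_0^{h_t}(u^2-w^2)\dd z=h_t\lambda_t'$. As $\lambda_t'$ is bounded,
we may let $t\uparrow c$, and \eqref{limid} yields
\[
H(R-H)=h\lambda'\leq h(R-H).
\]
Thus $\lambda'=R-H$ and $(H-h)(R-H)=0$. For all but countably many $x$ there is only one $s$ with $X(s,c)=x$, and
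the preimages of $(x,h_t(x))$ tend to $(s,c)$. So the first identity in \eqref{limid} gives \eqref{meas}.
\end{proof}

Let $\Sigma$ be the support of ${\rm d}X$, and $\Sigma_0=\{s\in\Sigma:q_0(s)=0\}$. The components of $\R\setminus\Sigma$
are bounded intervals, which we call {\it walls}. They correspond to vertical pieces of $\partial\Omega$, on which
\eqref{meas} says nothing about Bernoulli's law. Let $p=R-Y-\frac12q^2$ be the pressure.

\begin{lemma}\label{l:cont}
The function $f$ is continuous on the closed strip and vanishes exactly on $\Sigma_0$. Moreover, $q=q_0$ and $p=0$ on
$\Sigma\setminus\Sigma_0$, and $p_t=0$ on every wall.
\end{lemma}

\begin{proof}
Near a point where $q_0>0$, the function $q_0^2$ is Lipschitz, and $X_s$ is bounded by \eqref{meas}. So there $Z'$ converges in
$L^4$ as $t\uparrow c$. The function $g=f-q_0(s)^2Z'$ has purely imaginary boundary values by \eqref{meas}, and
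$\bar\partial g\in L^4$. After reflection across $t=c$ we conclude that $g\in W^{1,4}$ locally, so $g$ is continuous.
Since $f^2-gf-q_0^2=0$, the cluster set of $f$ at a boundary point is finite. It is also connected. Hence $f$ is continuous and
nonzero up to the boundary, and so is $Z'$. Now \eqref{meas} reads $u(q^2-q_0^2)=0$. Thus $q=q_0$ holds ${\rm d}X$-a.e.\ near
the point, and so does $Y=h(X)=H(X)=R-\frac12q_0^2$. By continuity, $q=q_0$ and $p=0$ on $\Sigma\setminus\Sigma_0$.

Across a wall, $Z$ extends analytically by reflection. Since $f$ is bounded, $Z'\neq0$. So on the wall $u=0$, $w\neq0$,
and $Y_s=1/w$, and we have $p_t=-X_s-uu_t+wu_s=0$. Hopf's lemma gives $w_s=u_t<0$.
Therefore both $q$ and $F$ decrease strictly as $Y$ increases along the wall. As $F\geq F_0$ on $\Sigma$ by \eqref{limid}, the
lower end of the wall is not in $\Sigma_0$, and on the wall $q$ is at most the value of $q_0$ at that end.

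Almost everywhere on $\Sigma_0$ we have $u=0$ by \eqref{meas}, and $w=-2F_s=0$. Let $s_0\in\Sigma_0$.
If no wall is adjacent to $s_0$ on a given side, the preceding bounds show that the boundary values of $f$ tend to $0$ from that
side. This happens on at least one side, since ${\rm d}X$ has no atom. Along an adjacent wall, $f$ has a limit by monotonicity.
The boundary values of a bounded holomorphic function cannot have a jump. Hence $f\to0$ at $s_0$.
\end{proof}

\begin{lemma}\label{l:wall}
We have $p\geq0$, and there are no walls. The function $h$ is continuous, $H=h$ almost everywhere, and
$\frac12q^2+h=R$ on the surface. Where $h<R$, the surface is smooth and $u>0$. Finally, $h\to1$ and $f\to c$ at infinity,
with all derivatives bounded there.
\end{lemma}

\begin{proof}
We adapt the maximum principle for the pressure (see \cite{Spielvogel}) to mixed boundary conditions. The function $p$ is
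bounded and superharmonic, and has lower limit at least $0$ on $\Sigma$. On the walls $p_t=0$, and on the bed
$p_t=-1/q\leq-\frac12$. So for small $\tau>0$ the function $p+\tau(s^2+3ct-t^2)$ has no negative minimum.
Hence $p\geq0$, and by Hopf's lemma $p>0$ on every wall.

Along a wall, the derivative of $F-F_0-\frac12(R-Y)^2$ with respect to $Y$ is $p>0$. By Lemma \ref{l:cont}, this function
vanishes at the lower end and is nonpositive at the upper end. This is a contradiction, so $\Sigma=\R$.

The zero set $\Sigma_0$ of $f$ has measure zero, and $Y=R-\frac12q_0^2$ outside it. Thus $Z$ is continuous on the
closed strip, $X(\cdot,c)$ is strictly increasing, and $h(X)=Y=R-\frac12q^2$. By \eqref{meas}, $H=h$ almost everywhere.
On $t=c$ we have ${\rm Re}\log f=\log q_0$ and $(q_0^4)'=4\,{\rm Im}f$, while $|\arg f|\leq\frac\pi2$ in the strip.
Schauder estimates, applied repeatedly, give smoothness with uniform bounds wherever $q_0\geq\kappa$.
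If $u$ vanished at such a point, then $u_s=0$ and so $p_t=0$ there, contrary to Hopf's lemma.
Finally, $F(s,t)\to ct/2$ as $|s|\to\infty$ for $t<c$, and also for $t=c$ because $F$ is Lipschitz. So $q_0\to c$, which gives
the last assertion.
\end{proof}

\begin{lemma}\label{l:J}
The function $\eta=h-1$ is positive and decays exponentially, and $J$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
By Propositions \ref{p:cl2} and \ref{p:dec}, $\eta\not\equiv0$. For $a\in\R$ consider the bounded harmonic function
\[
2F-ct+(c^2-2a)(Y-t/c)+a^2t/c.
\]
For $a=0$ this is the flow force flux function of V. Kozlov, E. Lokharu, and M. H. Wheeler \cite{KLW}.
It vanishes on $t=0$ and equals $(\eta-a)^2$ on $t=c$. At a surface point outside $\Sigma_0$, choose $a$ equal to the value
of $\eta$. Hopf's lemma gives $0<u<c-\eta(2+\eta)/(2c)$. Since $q^2=c^2-2\eta$, it follows that
\[
4c^2w^2>\eta^2(4\ve-4\eta-\eta^2).
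\]
Thus $|\eta'|>\kappa\sqrt\ve\,|\eta|$ wherever $\eta\leq\frac34\ve$, with $\kappa$ absolute. Hence $\eta>0$, the set
$\{\eta>\frac34\ve\}$ is an interval $(-x_1,x_1)$, and $\eta\leq\ve\exp(-\kappa\sqrt\ve(|x|-x_1))$ outside it.
By \eqref{limid} we have $V'=\ve\eta-\frac32\eta^2$, whose integral is zero. Therefore
\[
\frac16\int_{|x|<x_1}\eta^2\dd x\leq\ve\int_{|x|>x_1}\eta\dd x\leq C\ve^{3/2},
\]
and in turn $x_1\leq C\ve^{-1/2}$. These estimates bound $J$.
\end{proof}

We use the following result of Varvaruca and Weiss \cite[Theorem A]{VW}. Suppose that the stream function is continuous,
that the free boundary lies in $z\leq R$ and is a smooth classical one in $z<R$, that $q^2\leq2(R-z)$, and that the air
region has locally finitely many components. Then the stagnation points on the surface are locally finite in number, and near each of them the
surface consists of two $C^1$ arcs that form a symmetric corner of $120^\circ$.
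By Lemma \ref{l:wall} this applies here. So $\Sigma_0$ is finite.

\begin{lemma}\label{l:sym}
We have $\Sigma_0\subset\{0\}$, and $h$ is strictly decreasing for $x>0$.
\end{lemma}

\begin{proof}
We use moving planes, as W. Craig and P. Sternberg \cite{CS} did for smooth waves. Let $s_0=\max(\Sigma_0\cup\{0\})$. For
$\lambda\geq s_0$ put $D_\lambda=Y(2\lambda-s,t)-Y(s,t)$ on $s\geq\lambda$. A solitary wave cannot have two axes of symmetry,
so $D_\lambda\not\equiv0$ for $\lambda>0$. Outside $\Sigma_0$ we have
\begin{equation}\label{bcY}
Y_t=\bigl((2R-2Y)^{-1}-Y_s^2\bigr)^{1/2}\qquad\mbox{on }t=c.
\end{equation}
At a negative minimum of $D_\lambda(\cdot,c)$, comparison with a multiple of $t$ gives $\partial_tD_\lambda\leq D_\lambda/c$.
If $s$ is large, \eqref{bcY} gives $\partial_tD_\lambda=(c^{-3}+o(1))D_\lambda$ there, which is incompatible with $c>1$.
So such minima lie in a fixed bounded set, and $D_\lambda\geq0$ for large $\lambda$.

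Decrease $\lambda$, and suppose that nonnegativity is first lost at some $\lambda>s_0$. Then $D_\lambda\geq0$, and
$D_\lambda=\partial_sD_\lambda=0$ at some point $(s,c)$. If $s>\lambda$, then $2\lambda-s\notin\Sigma_0$, and \eqref{bcY}
contradicts Hopf's lemma. If $s=\lambda$, then $Y_s=0$ there and, by \eqref{bcY}, $Y_{st}=0$. So $D_\lambda$ vanishes with its
first and second derivatives, contrary to Serrin's corner lemma \cite{Serrin}. Therefore $D_\lambda\geq0$ for all
$\lambda\geq s_0$, and the same corner argument gives $Y_s(s,c)<0$ for $s>s_0$.

Suppose $s_0>0$. Since $\arg f$ is bounded, $\log q$ is the Poisson integral of its boundary values in $|t|<c$.
By $D_{s_0}\geq0$, the function $\log q(s,t)-\log q(2s_0-s,t)$ is then positive for $s>s_0$. Hence
$\partial_t\arg f=\partial_s\log q>0$ on $s=s_0$. But $\arg f$ vanishes at $t=0$. It also tends to $0$ as $t\uparrow c$ on this
line, because its boundary values have the one-sided limits $\pm\frac\pi6$. This is a contradiction.
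\end{proof}

Lemmas \ref{l:wall}--\ref{l:sym} complete the proof of Proposition \ref{p:lim}. The decay of the derivatives of $h$ follows
from that of $h-1$ by interpolation.

\section{Existence of solitary waves of extreme form}\label{s:ex}

\begin{proposition}\label{p:bound}
There are $J_0$ and $N_0$ such that $J<J_0+1$ on $\sC_N$ for all $N\geq N_0$.
\end{proposition}

\begin{proof}
We claim that there is an absolute constant $J_0$ such that $\limsup J\leq J_0$ along any sequence of regular waves with
$N\to\infty$ and $J$ bounded. If $c_N\to c>1$, this follows from Propositions \ref{p:dec} and \ref{p:lim}.

Let $c_N\to1$. Then $\inf H_N\to1$ by \eqref{conv}. We use the variable $y=\sqrt\ve\,x$. By Proposition \ref{p:dec},
$b/\ve$ is bounded in $W^{1,2}$, $(\eta-b)/\ve\to0$ in $L^2$, and $\eta/\ve$ has uniform exponential tails in $L^2$.
So along a subsequence $\eta/\ve$ converges in $L^2((1+|y|)\dd y)$ to an even function $B\in W^{1,2}$.
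We have
\[
\mu_2=\frac c3(H^2-1)+\int z^2\Bigl(u-\frac cH\Bigr)\dd z,\qquad V=\frac c2\mu_2'+\int zvw\dd z.
\]
By \eqref{ff2}, $\|u-c/H\|^2\lesssim\sD+|b|^3$. Hence $\mu_2/\ve\to\frac23B$ and $\ve^{-3/2}\int zvw\dd z\to0$ in
$L^1_{\rm loc}({\rm d}y)$. Dividing \eqref{V} by $\ve^2$ we obtain $\frac13B_{yy}=B-\frac32B^2$.
So $B$ is $0$ or ${\rm sech}^2(\sqrt3\,y/2)$. The claim follows, with
$J_0\geq1+\int(1+|y|)\,{\rm sech}^4(\sqrt3\,y/2)\dd y$.

Consequently, for large $N$ no regular wave has $J=J_0+1$. By \cite[Theorem 1.1]{CI}, whose constant $\gamma$ equals
$\frac13$ for our model, the small waves have $\limsup J\leq J_0$ as $c\downarrow1$. Since $J$ is continuous and $\sC_N$ is connected, the
proposition follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Fix $N\geq N_0$. On $\sC_N$ the depth is bounded above and below, so $|\xi-\xi_0|+|\xi'|\leq C(N)\sqrt e$.
Proposition \ref{p:dec} gives $\int_{|x|>X}e\dd x\lesssim(1+X)^{-3}$ uniformly in $c$. Thus the functions $\xi-\xi_0$ form a
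precompact subset of $C_0(\R)$. On a half-line where $\xi$ is close to $\xi_0$, the continuous function $H$ must be the root of
$\sH_H=0$ near $1$. So $H\to1$ at infinity uniformly on $\sC_N$. If the profiles were not equicontinuous, the intermediate
value theorem would produce $(c,\xi)$ such that $\sH_H(c,\xi,\cdot)$ vanishes on an interval. This is impossible, because that function is
analytic and is negative for $H>R$. Hence the closure of $\sC_N$ is compact.

Every point of the closure solves \eqref{ham} and satisfies $d\geq0$ and $\eta(0)\geq\ve$. If $c=1$, it is the uniform flow,
by the bound on $J$. If $c>1$ and $d>0$, it is a regular wave and belongs to $\sC_N$. The remaining points are waves of extreme
form, and they constitute $\sE_N$.

It remains to show that $\sE_N\neq\emptyset$. At $c=1$ the only real root of \eqref{disp} is $k=0$, and it is double.
This is the reversible $0^{2+}$ bifurcation \cite[Section 4.1.1]{HI}. For $c$ near $1$, all solutions that stay near $\xi_0$
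lie on a two-dimensional center manifold, and bounded solutions of their variational equations are tangent to it.
The reduced equation is to leading order the steady Korteweg--de Vries equation found in \cite[Section 3]{CI}, whose coefficients do not vanish.
So for $c-1>0$ small there is exactly one small symmetric homoclinic orbit, and the bounded solutions of its variational equation
are the multiples of $\xi'$. By compactness we can fix $c_1>1$ so close to $1$ that this orbit is the only wave of $\sC_N$ with speed $c_1$.

Write \eqref{ham} as $\mathscr F(c,\xi-\xi_0,\eta)=0$, where $\xi-\xi_0\in C_0^1$ and $\eta\in C_0$ have the prescribed parities,
$c\geq c_1$, $H>0$, and $d>0$. After elimination of $\eta$, the linearization for fixed $c$ is a compact perturbation of the invertible
linearization at $\xi_0$. So it is Fredholm of index zero. At the small wave of speed $c_1$ it is invertible, since $\xi'$ has the
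wrong parity.

If $\sE_N$ were empty, the component of this wave in $\mathscr F^{-1}(0)$ would be compact and would meet $c=c_1$ only
once. The zero set is locally compact, so it would have a compact and relatively open subset with the same property. By the
Sard--Smale theorem \cite{Smale} and the local properness of Fredholm maps, the preimage of a regular value close to $0$ would then contain a compact
one-dimensional manifold with exactly one boundary point. No such manifold exists.
\end{proof}

\section{Convergence to the wave of greatest height}\label{s:conv}
The convergence \eqref{conv} is far too weak to control $d$, which is sensitive to structures of size $N^{-2}$ at the
surface. In this section we show that no such structure is present when the limit is smooth.

\begin{proposition}\label{p:ws}
Suppose that the limit in Proposition \ref{p:lim} satisfies $h(0)<R$; the uniform flow is allowed.
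Then $H_N\to h$ uniformly, and $d\geq\kappa N^2$ on $\R$ for large $N$.
\end{proposition}

We use the theorem of C. J. Amick \cite{Amick} that the surface of a smooth Euler wave is inclined at less than
$31.15^\circ$. From now on we drop the index $N$ from $c_N,R_N,H_N,\Phi_N$. Constants may depend on the limit wave, and $N$ is
always large.

\medskip
\noindent{\bf A comparison flow.}
For $H_*$ near $h$ in $1+W^{30,2}(\R)$, let $\psi_*$ be the bounded harmonic function in $0<z<H_*$ with boundary values $0$ and $c$. Put
$(u_*,w_*)=\nabla\Phi_*=\nabla^\perp\psi_*$ and
\[
B=R-H_*-\tfrac12|\nabla\Phi_*(x,H_*)|^2.
\]
By elliptic theory, $(c,H_*)\mapsto B\in W^{29,2}$ is smooth. Its derivative with respect to $H_*$ at the limit wave is
$\zeta\mapsto u_{*\su}\mathscr N(u_{*\su}\zeta)$ plus multiplication by a smooth bounded function. Here $\mathscr N$ is the
Dirichlet--Neumann operator with zero data on the bed. The quadratic form of this derivative is at least
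$\kappa\|\zeta\|_{W^{1/2,2}}^2-C|\zeta|_2^2$.

The derivative may have a kernel, so we penalize low frequencies. Let $S$ be the Fourier
projection onto $[-\Lambda,\Lambda]$. For large $\Lambda$, adding $\Lambda S$ makes the derivative coercive, and hence invertible.
Since $|H-h|_2\to0$, the implicit function theorem gives $H_*$, depending on $N$ and tending to $h$ in $1+W^{30,2}$, such that
\begin{equation}\label{pen}
B=\Lambda S\zeta,\qquad\mbox{where}\quad\zeta=H-H_*.
\end{equation}
The number $\Lambda$ will be fixed in Lemma \ref{l:en}. Until then the constants do not depend on it.
Let $\sH_*(x)$ be given by the formula for $\sH$, applied to this flow. It satisfies $\sH_*'=BH_*'$, so
\begin{equation}\label{ffs}
|\sH_*-c^2-\tfrac12|\lesssim|B|_2.
\end{equation}

Introduce the quadratic form
\[
Q(\alpha_1,\alpha_2)=\tfrac12\alpha_1^2+\tfrac32\alpha_2^2-H_*'\alpha_1\alpha_2\geq\tfrac1{10}\alpha_1^2+\tfrac54\alpha_2^2.
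\]
The inequality holds because $(H_*')^2\leq\frac25$ by Amick's bound. Put
\[
\chi=\Phi_*+(z-H_*)w_*,\qquad\beta=\psi_*-c-(z-H_*)u_*.
\]
A direct computation shows that $\beta$ and $\nabla\beta$ vanish on $z=H_*$, and that
\begin{equation}\label{helm}
(\nabla Q)(\nabla\Phi_*)=\nabla\chi+\nabla^\perp\beta.
\end{equation}
Extend $\beta$ by zero above $H_*$. Extend $\Phi_*$ and $\chi$ up to $z=3$ by higher order reflection of their $z$-derivatives and a cutoff.
Then $\nabla\Phi_*-(c,0)$, $\nabla\chi-(c,0)$, and their derivatives of order at most $20$ are dominated by a function $\omega(x)$
that is bounded in $L^2\cap L^\infty$. On $z=H_*$ we have $\chi_z^2=4w_*^2\leq8\sin^2(31.15^\circ)(R-H_*)+o(1)$, and
$8\sin^2(31.15^\circ)<2.2$. By cutting off $\chi_z$ within a small fixed distance from $H_*$, we can therefore arrange that
\begin{equation}\label{chiz}
\chi_z^2\leq\tfrac52(R-z)\qquad\mbox{for}\quad H_*\leq z\leq R.
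\end{equation}
Define the Lipschitz field $A$ by $(\nabla Q)(A)=\nabla\chi+\nabla^\perp\beta$. By \eqref{helm}, $A=\nabla\Phi_*$ for
$z\leq H_*$. We put
\[
\delta=\nabla\Phi-A,\qquad D=\nabla\Phi\,1_{\{z<H\}}-\nabla\Phi_*1_{\{z<H_*\}},\qquad
\fe^2=\|\delta\|^2+\zeta^2,\qquad E=|\fe|_2.
\]
Integrals in $z$ that involve $D$ are over $(0,3)$. Note that $E$ is bounded, $\int|D|\dd z\lesssim\fe$, and $\int D_1\dd z=0$.
Both flows satisfy \eqref{weak}. So for any test function $g(x,z)$,
\begin{equation}\label{mom}
\mu[g]:=\int(\Pi_Ng)D_1\dd z\qquad\mbox{satisfies}\qquad\mu[g]'=\int\nabla(\Pi_Ng)\cdot D\dd z.
\end{equation}
Fix a smooth $\vartheta$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
g_r=\vartheta\Bigl(\frac{H_*-z}r\Bigr),\qquad\nu_r=\int(1-g_r)w_*D_2\dd z,\qquad\sigma=N^{-9/10}.
\]

\begin{lemma}\label{l:mom}
For $\sigma/2\leq r\leq\frac14$ we have
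\[
\Bigl|\mu[g_r]-\int g_rD_1\dd z\Bigr|\lesssim N^{-10}\fe,\qquad|\mu[g_r]|+r^{1/2}|\mu[g_r]'|\lesssim\fe,\qquad
|\mu[g_r]|_\infty\lesssim r^{-1/4}E.
\]
If $\zeta\geq-r$ on $\R$, then also $|\nu_r|+r^{1/2}|\nu_r'|\lesssim\|\delta\|_{L^2(0,H_*-r)}$ and $|\nu_r|_\infty\lesssim r^{-1/4}E$.
\end{lemma}

\begin{proof}
By \eqref{proj} with $k$ large, $g_r-\Pi_Ng_r$ and its gradient are $O(N^{-10})$. For $z<H_*$ we have
$D=\delta1_{\{z<H\}}-\nabla\Phi_*1_{\{z>H\}}$. Also $\nabla g_r\cdot\nabla\Phi_*=O(1)$, because $\nabla\Phi_*$ is tangent to $z=H_*$.
So \eqref{mom} gives the bound for $\mu[g_r]'$. For $\nu_r'$ we use $\partial_x\delta_2=\partial_z\delta_1$ and integrate by
parts in $z$. The uniform bounds follow from $|\mu|_\infty^2\leq2|\mu|_2|\mu'|_2$.
\end{proof}

\begin{lemma}\label{l:en}
One can fix $\Lambda$ so that
\[
E^2\lesssim\int\omega^2\rho^3\dd x+N^{-20}
\]
for every function $\rho$ with $0<\rho\leq\frac14$, $|\rho'|\leq1$, and $\rho\geq-\zeta$.
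\end{lemma}

\begin{proof}
{\it Step 1: dilation about $z=H_*$.} By \eqref{P}--\eqref{W},
\[
(V-H_*P+W)'=\zeta(R-H)+\int Q(\nabla\Phi)\dd z+\tfrac12H_*(u_\bo^2+w_\bo^2)-cu_\bo.
\]
The comparison flow satisfies the same identity without the first term on the right. We subtract that identity, and also
\eqref{mom} with $g=\chi$. Using $\nabla\chi=(\nabla Q)(A)-\nabla^\perp\beta$ and $\beta_\bo=H_*u_{*\bo}-c$, we find that
\begin{equation}\label{rel}
T+\tfrac12H_*|\delta_\bo|^2+\beta_\bo\delta_{1\bo}+\int\nabla^\perp\beta\cdot D\dd z+O(N^{-10}\omega\fe)
\end{equation}
is the derivative of a function that vanishes at infinity, where
\[
T=\int Q(\delta)\dd z+\zeta(R-H)-\int_{H_*}^HQ(A)\dd z.
\]
Split $\beta=\beta_1+\beta_2$ with $\beta_2=\beta\,\vartheta((H_*-z)/\rho)$. On the support of $\beta_1$ the field $D$ is a
gradient. So $\iint\nabla^\perp\beta_1\cdot D=-\int\beta_\bo\delta_{1\bo}\dd x$, which cancels the third term of \eqref{rel}.
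Moreover, $|\nabla\beta_2|\lesssim\omega(H_*-z)$, and $\beta_2$ is supported in $0\leq H_*-z\leq2\rho$. Hence
\begin{equation}\label{T}
\int T\dd x\lesssim|\zeta_-|_2^2+\bigl(|\omega\rho^{3/2}|_2+N^{-10}\bigr)E.
\end{equation}

{\it Step 2: lower bound for $T$.} On $z=H_*$ we have $Q(A)=\frac12|\nabla\Phi_*|^2$. Therefore
\begin{equation}\label{T1}
T\geq\tfrac1{10}\|\delta\|^2+\zeta B-C\zeta^2.
\end{equation}
Fix a small $r>0$. By \eqref{conv}, $\zeta\geq-r$ for large $N$, and the measure of $O=\{\zeta>r\}$ tends to $0$.
On $O$ we need a better bound than \eqref{T1}.

By \eqref{conv} and \eqref{mom}, each polynomial moment of $D_1$ tends to $0$ uniformly in $x$. By \eqref{conv} and Lemma \ref{l:mom},
so does $\nu_{r'}$ for each fixed $r'$. By approximation in $L^2(0,3)$, the three integrals
\[
\int_0^{H_*}u_*D_1\dd z,\qquad\int_0^{H_*}w_*D_2\dd z,\qquad\int_{H_*}^3\chi_xD_1\dd z
\]
are $o(1)(1+\|D\|)$ uniformly on $O$. Put $\Gamma^2=2\int_{H_*}^H(R-z)\dd z$, so that $\Gamma^2\geq\kappa\zeta$ on $O$.
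Comparing $\sH$ with $\sH_*$ by \eqref{ffs}, we obtain
\[
\|D_2\|^2-\|D_1\|^2=\Gamma^2+o(1)(1+\|D\|)\qquad\mbox{on }O.
\]
So $\|D\|^2\geq\kappa\zeta\geq\kappa r$ there, and all these errors are $o(1)\|D\|^2$. By \eqref{chiz},
\[
T=\int Q(D)\dd z-\int_{H_*}^H\nabla\chi\cdot D\dd z+\zeta(R-H)
\geq\tfrac1{10}\|D_1\|^2+\tfrac54\|D_2\|^2-\tfrac{\sqrt5}2\Gamma\|D_2\|-o(1)\|D\|^2,
\]
and the right side is at least $\frac1{20}\|D\|^2$. Since $\fe^2+\zeta\lesssim\|D\|^2$ on $O$ and $|B|_\infty\to0$, we get
$T\geq\kappa\fe^2+\zeta B$ on $O$. Put $\zeta_0=\zeta1_{\R\setminus O}$. Combining this bound with \eqref{pen}, \eqref{T}, and
\eqref{T1} gives
\begin{equation}\label{T2}
\kappa E^2+\Lambda|S\zeta|_2^2\leq C|\zeta_0|_2^2+C\bigl(|\omega\rho^{3/2}|_2+N^{-10}\bigr)E,
\end{equation}
with $\kappa$ and $C$ independent of $r$ and $\Lambda$.

{\it Step 3: absorption of $\zeta_0$.} Let $\zeta_1=\mu[g_r]/u_*(x,H_*)$. By Lemma \ref{l:mom},
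$\|\zeta_1\|_{W^{1,2}}\leq C_rE$, and $|\zeta-\zeta_1|\lesssim\sqrt r\,\fe$ outside $O$. Since $|O|\to0$, both $|\zeta_11_O|_2$ and
$|S(\zeta1_O)|_2\leq C_\Lambda|\zeta1_O|_1$ are $o(E)$. Hence
\[
|\zeta_0|_2\leq|S\zeta_0|_2+|\zeta_0-\zeta_1|_2+|(1-S)\zeta_1|_2\leq|S\zeta|_2+\bigl(C\sqrt r+C_r/\Lambda+o(1)\bigr)E.
\]
We choose $r$ small and then $\Lambda$ large. The term $C|\zeta_0|_2^2$ in \eqref{T2} is then absorbed by the left side.
\end{proof}

It remains to estimate how far the surface can dip below $H_*$.

\begin{lemma}\label{l:small}
We have $E\lesssim\sigma^{9/4}$. In particular $N^2E\to0$.
\end{lemma}

\begin{proof}
Put $\hat\delta=\nabla(\Phi-\Pi_N\Phi_*)$, so that $|\hat\delta-\delta|\lesssim N^{-10}+(z-H_*)_+$.
Divide $\R$ into closed intervals $I$ of length $\sigma$. Put $E_I^2=\int_I\fe^2\dd x$ and $\rho_I=\max_I(-\zeta)$, attained at
$x_I$. If $\rho_I>0$, Lemma \ref{l:trace} with $g=H_*-\rho_I$ gives
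\begin{equation}\label{tip}
\|\delta_2(x_I)\|\lesssim NE_I+N^{-9},
\end{equation}
and then $\fe(x_I)\lesssim N$ by \eqref{ff2}.

Let $\bar\rho=\sup(-\zeta)$, which tends to $0$. Suppose that $\bar\rho\geq\sigma$, and take $I$ with $\rho_I=\bar\rho$.
At $x_I$ the function $g_{\bar\rho/2}$ vanishes for $z\leq H$, so $\int g_{\bar\rho/2}D_1\dd z\leq-\kappa\bar\rho$.
Lemma \ref{l:mom}, and Lemma \ref{l:en} with $\rho=\bar\rho$, give $\bar\rho\lesssim\bar\rho^{-1/4}E+N^{-9}\lesssim\bar\rho^{5/4}$.
This is impossible for large $N$. Therefore
\begin{equation}\label{first}
\zeta\geq-\sigma,\qquad E\lesssim\sigma^{3/2}.
\end{equation}

We improve this by working on each $I$ with $\rho_I>0$ separately. By \eqref{pen}, $|B|_2+|B|_\infty\lesssim E$.
Expanding $\sH-\sH_*$ at $x_I$ and using \eqref{ffs}, we get
\[
\tfrac12\|\delta_1\|^2-\tfrac12\|\delta_2\|^2+\Bigl(\int u_*\delta_1\dd z+\zeta u_*(x_I,H_*)^2\Bigr)-\int w_*\delta_2\dd z=O(E+\rho_I^2).
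\]
The term in parentheses is $\mu[u_*]+O(\rho_I^2+N^{-9})$, and $|\mu[u_*]|_\infty\lesssim E$ by \eqref{mom}.
The last integral is $\nu_\sigma+O(\sigma^{1/2}\|\delta_2\|)$. With \eqref{tip} and Lemma \ref{l:mom} this yields
\[
\|\delta_1(x_I)\|^2\lesssim N^2E_I^2+\sigma^{1/2}NE_I+\sigma^{-1/4}E+\rho_I^2+N^{-9}.
\]
On the other hand, $\int g_\sigma D_1\dd z\leq C\sigma^{1/2}\|\delta_1\|-\kappa\rho_I$ at $x_I$. So Lemma \ref{l:mom} gives
$\rho_I^2\lesssim\sigma\|\delta_1(x_I)\|^2+\sigma^{-1/2}E^2+N^{-18}$. Together with \eqref{first}, these estimates give
\begin{equation}\label{rhoI}
\rho_I^2\lesssim\sigma N^2E_I^2+\sigma^{3/2}NE_I+\sigma^{3/4}E+N^{-9}.
\end{equation}

Suppose that $E/\sigma^{9/4}\to\infty$ along a subsequence. Put $\rho_0=\tau E^{2/3}$ with a small constant $\tau$, and
call $I$ {\it deep} if $\rho_I>\rho_0$. For large $N$ we have $\rho_0\geq\sigma^{3/2}$, and the last two terms of \eqref{rhoI} are
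$o(\rho_0^2)$. Since $\rho_I\leq\sigma$, every deep interval satisfies $\rho_I^4\lesssim\sigma^3N^2E_I^2$, and hence
\[
\sigma\rho_I^3\lesssim\sigma^{5/2}N^2E_I^2=N^{-1/4}E_I^2.
\]
Apply Lemma \ref{l:en} to the maximum of $\rho_0$ and the functions $\rho_I-{\rm dist}(x,I)$ with $I$ deep. We obtain
\[
E^2\lesssim\rho_0^3+\sum_{I\ {\rm deep}}\sigma\rho_I^3+N^{-20}\lesssim(\tau^3+o(1))E^2,
\]
which is a contradiction for small $\tau$. Finally, $N^2\sigma^{9/4}=N^{-1/40}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p:ws}}]
The function $y=N^2\|\hat\delta\|^2+\zeta^2$ tends to $0$ at infinity. By Lemma \ref{l:small}, its integrals over unit
intervals are uniformly $o(N^{-2})$. Fix a small $\tau>0$, and consider a point where $y\leq\tau^2$.
As $\hat\delta$ is a polynomial in $z$, we have there $|\hat\delta|\lesssim\tau$, $|\hat\delta_z|\lesssim\tau N^2$, and
$\|\hat\delta_z\|\lesssim N$. So $u_\su\geq\kappa$, and \eqref{defd} gives $d\geq\kappa N^2$. Then \eqref{dH} gives $|H'|\lesssim1$.
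By \eqref{lap} and $w_x=u_z$ we get $\|\hat\delta_x\|\lesssim N$, and hence $|y'|\lesssim N^2$.

If $y$ reached the value $\tau^2$, it would therefore exceed $\tau^2/2$ on an interval of length $\kappa\tau^2N^{-2}$.
This is impossible for large $N$. So $y<\tau^2$ on $\R$, and both assertions follow since $\tau$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
(i) Each wave in $\sE_N$ is a limit of waves in $\sC_N$, and by Proposition \ref{p:dec} the profiles converge also in $L^1$.
So we may replace the given waves by waves in $\sC_N$ with $\inf d\leq1$. By Proposition \ref{p:bound}, we can apply
Proposition \ref{p:lim} to them. Proposition \ref{p:ws} excludes $h(0)<R$, so the limit is an Euler wave of greatest height.
By \eqref{conv}, $h(0)-o(1)\leq H_N(0)\leq1+\frac12c_N^2$, and hence $H_N(0)\to h(0)$. Since the profiles are bounded, \eqref{conv} gives the
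other assertions.

(ii) The function $2\eta(0)/c^2$ is continuous on the closure of $\sC_N$ and vanishes at the uniform flow. By (i), its minimum
over $\sE_N$ tends to $1$. As $\sC_N$ is connected, the value $\alpha$ is attained on $\sC_N$ for large $N$.
By \eqref{conv}, any limit of such waves has $h(0)-1\leq\alpha c^2/2$, so $h(0)<R$. Proposition \ref{p:ws} gives uniform
convergence. Thus $h(0)-1=\alpha c^2/2>0$, and the limit is a smooth Euler wave.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amick} C. J. Amick, Bounds for water waves, Arch. Rational Mech. Anal., {\bf 99} (1987), 91--114.
\bibitem{AFT} C. J. Amick, L. E. Fraenkel, and J. F. Toland, On the Stokes conjecture for the wave of extreme form,
Acta Math., {\bf 148} (1982), 193--214.
\bibitem{AT} C. J. Amick and J. F. Toland, On solitary water-waves of finite amplitude,
Arch. Rational Mech. Anal., {\bf 76} (1981), 9--95.
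\bibitem{CI} M. Colin and T. Iguchi, Solitary wave solutions to the Isobe--Kakinuma model for water waves, arXiv:1910.06481.
\bibitem{CS} W. Craig and P. Sternberg, Symmetry of solitary waves, Comm. Partial Differential Equations, {\bf 13} (1988), 603--633.
\bibitem{HI} M. Haragus and G. Iooss, Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional
Dynamical Systems, Springer, 2011.
\bibitem{Iguchi} T. Iguchi, A mathematical justification of the Isobe--Kakinuma model for water waves with and without bottom
topography, J. Math. Fluid Mech., {\bf 20} (2018), 1985--2018.
\bibitem{Isobe} M. Isobe, Time-dependent mild-slope equations for random waves,
Proceedings of 24th International Conference on Coastal Engineering, ASCE, 285--299, 1994.
\bibitem{Kakinuma} T. Kakinuma, A set of fully nonlinear equations for surface and internal gravity waves,
Coastal Engineering V, 225--234, WIT Press, 2001.
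\bibitem{KP} G. Keady and W. G. Pritchard, Bounds for surface solitary waves, Proc. Cambridge Philos. Soc., {\bf 76} (1974), 345--358.
\bibitem{KLW} V. Kozlov, E. Lokharu, and M. H. Wheeler, Nonexistence of subcritical solitary waves,
Arch. Ration. Mech. Anal., {\bf 241} (2021), 535--552.
\bibitem{LM} D. Lannes and F. Marche, Nonlinear wave-current interactions in shallow water, Stud. Appl. Math., {\bf 136} (2016), 382--423.
\bibitem{Luke} J. C. Luke, A variational principle for a fluid with a free surface, J. Fluid Mech., {\bf 27} (1967), 395--397.
\bibitem{Plotnikov} P. I. Plotnikov, A proof of the Stokes conjecture in the theory of surface waves,
Stud. Appl. Math., {\bf 108} (2002), 217--244 [Russian original 1982].
\bibitem{Serrin} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal., {\bf 43} (1971), 304--318.
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math., {\bf 87} (1965), 861--866.
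\bibitem{Spielvogel} E. R. Spielvogel, A variational principle for waves of infinite depth,
Arch. Rational Mech. Anal., {\bf 39} (1970), 189--205.
\bibitem{Starr} V. P. Starr, Momentum and energy integrals for gravity waves of finite height, J. Marine Res., {\bf 6} (1947), 175--193.
\bibitem{Sverak} V. \v Sver\'ak, On optimal shape design, J. Math. Pures Appl., {\bf 72} (1993), 537--551.
\bibitem{VW} E. Varvaruca and G. S. Weiss, A geometric approach to generalized Stokes conjectures, Acta Math., {\bf 206} (2011), 363--403.
\bibitem{YK} K. Yamashita and T. Kakinuma, Properties of surface and internal solitary waves,
Proceedings of 34th International Conference on Coastal Engineering, 2014.
\end{thebibliography}
\end{document}
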